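\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\wh}{\widehat}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\eend}{\mathcal{E}\mathit{nd}}
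\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Tilting generators by repeated quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

This paper gives a short proof of a theorem of D.~Kaledin \cite{K1}:
\'etale locally on the base, a symplectic resolution $X \to Y$ carries a
vector bundle which has no higher self-extensions and generates the
derived category. Such a bundle identifies $D^b_{coh}(X)$ with the
derived category of a non-commutative algebra. Equivalences of this kind
were known earlier for quotient singularities, in dimension $3$
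\cite{BKR} and in the symplectic case \cite{BK1}, and for contractions
with one-dimensional fibers \cite{V}. Later constructions, such as
\cite{BM} and \cite{W}, treat particular families of symplectic
resolutions. We know of no second proof of the general theorem.

The proof in \cite{K1} has three difficult parts. First, a twistor
deformation of $X$ is reduced modulo $p$ and quantized over a
two-dimensional base, by the theory of restricted Poisson structures and
the formal geometry of \cite{BK2}. Second, the resulting Azumaya algebra
is split. Here \cite{K1} quotes \cite[Proposition 1.24]{BK2}, which is
not correct as stated; the route available today passes through the
computation of the Brauer class by E.~Bogdanova and V.~Vologodsky
\cite{BV} and a splitting theorem of D.~Kubrak and R.~Travkin \cite{KT}.
Third, one shows that some splitting bundle generates, by bounding the
number of bad quantization parameters uniformly in $p$.

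\medskip

We keep quantization in characteristic $p$, but ask much less of it. It
does not have to produce a generator, only to {\em improve} a given
bundle $\E$ without higher self-extensions. The failure of $\E$ to
generate is measured by a sheaf $N$ on $X \times_Y X$. Let $L$ be ample.
For each $a \in \Z$ we quantize $\E \otimes L^a$ and return to
characteristic $0$ with a new bundle, whose sheaf $N$ is no larger. If it
is never smaller, then one coefficient of a Hilbert polynomial gives a
congruence modulo $p$ which is false for large $p$. So a bundle with the
smallest possible $N$ is a generator.

This removes the twistor deformation and the count of bad parameters. It
also means that a single one-parameter quantization of $\calo_X$ is
enough, and we construct it directly by gluing Weyl algebras. Finally, we
never compute its Brauer class. We lift the Azumaya algebra itself to
characteristic $0$, where it splits for a topological reason. No result
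of \cite{K1}, \cite{BK2}, \cite{BV} or \cite{KT} is used.

Several ideas are borrowed. Producing tilting bundles by quantizing
modulo $p$ and lifting is the method of \cite{BK1} and \cite{K1}. Our
defect sheaves are the homology sheaves of the kernel of
\cite[Section 3]{K1}. The use of twists by $L$, and of semismallness to
compare the degree of the Frobenius map with that of an Azumaya algebra,
also comes from there. The existence of the quantization is due to
\cite{BK2}. Our construction of it adapts the gluing method of De Wilde
and Lecomte (see \cite{D}), with an anti-involution as in \cite{Ks} and
\cite{BV}. Quantizations of tilting bundles are familiar in
characteristic $0$, see \cite{L}. What we believe to be new is the
minimality argument, the congruence, and the idea of splitting after
lifting.

\medskip

Section~\ref{stat} states the theorem and lists what we quote.
Section~\ref{prel} contains two lemmas on the formal neighborhood of a
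fiber, and the quantization. Section~\ref{inv} introduces the defect
sheaves and their Hilbert polynomials. The theorem is proved in
Section~\ref{pf}.

The simplification has a price. Our generator may take several
quantizations, at different primes, to construct, and we get no formula
for its rank.

\section{Statements.}\label{stat}

\begin{defn}\label{tilt}
A vector bundle $\E$ on a scheme $X$ is a {\em tilting generator} if
\begin{enumerate}
\item $\Ext^i(\E,\E)=0$ for all $i \geq 1$, and
\item $\RHom(\E,\F) \neq 0$ for every non-zero $\F \in D^-_{coh}(X)$.
\end{enumerate}
A bundle of positive rank which satisfies (i) is called {\em tilting}.
\end{defn}

Let $k$ be a field of characteristic $0$, and let $Y=\Spec B$ be a normal
irreducible affine variety over $k$. Let $\pi:X \to Y$ be a projective
birational map from a smooth variety $X$ of dimension $2n$ which carries
a closed non-degenerate $2$-form $\Omega$. We prove
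\cite[Theorem 1.4]{K1} in full.

\begin{theorem}\label{main}
Every point $y \in Y$ has an \'etale neighborhood $U \to Y$ such that
some vector bundle on $X \times_Y U$ is a tilting generator.
\end{theorem}

We need three facts about the geometry of $X$, and only for $k=\C$. All
three are inputs of \cite{K1} as well.
\begin{itemize}
\item[(A)] $H^i(X,\calo_X)=0$ for $i \geq 1$. This is the
Grauert--Riemenschneider theorem, since $K_X$ is trivial.
\item[(B)] The map $\pi$ is semismall: $\dim X \times_Y X \leq 2n$
\cite[Lemma 2.11]{K2}.
\item[(C)] The form $\Omega$ is exact on the formal neighborhood of every
closed fiber of $\pi$ \cite[Corollary 2.8]{K2}.
\end{itemize}
Two general theorems are used repeatedly. By Grothendieck's existence
theorem \cite[5.1.4]{EGA}, a coherent sheaf on a scheme proper over an
$I$-adically complete Noetherian ring is the same as a compatible system
of coherent sheaves modulo the powers of $I$. By Artin approximation
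\cite[Theorem 1.12]{A}, a point of a functor of locally finite
presentation over the completed local ring of a variety agrees, to any
given finite order, with a point over an \'etale neighborhood.

An Azumaya algebra has {\em degree} $q$ if its rank is $q^2$. We write
$\Fr$ for the absolute Frobenius map.

\section{Preliminaries.}\label{prel}

\subsection{Formal neighborhoods.}
Let $k=\C$, and let $y \in Y$ be a closed point with ideal $\m$ and fiber
$F \subset X$. Let $\wh B$ be the $\m$-adic completion of $B$, and put
$\wh X = X \otimes_B \wh B$.

\begin{lemma}\label{split}
If $q$ is prime to the order of the torsion subgroup of $H^3(F(\C),\Z)$,
then every Azumaya algebra of degree $q$ on $\wh X$ is the endomorphism
algebra of a vector bundle.
\end{lemma}

\begin{proof}
The Brauer class of the algebra comes from $H^2_{et}(\wh X,\mu_q)$. By
the Kummer sequence, it is enough to show that every element of this
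group is the class of a line bundle. Proper base change and the
comparison theorem identify the group with $H^2(F(\C),\Z/q)$. By the
assumption on $q$, this is a quotient of $H^2(F(\C),\Z)$.

By (A) and GAGA, $R^2\pi_*\calo_X=0$ in the analytic topology. The
exponential sequence then shows that every element of
$H^2(F(\C),\Z)=(R^2\pi_*\Z)_y$ is the Chern class of a holomorphic line
bundle defined near $F$. Its restrictions to the infinitesimal
neighborhoods of $F$ are algebraic, and they define the required line
bundle on $\wh X$.
\end{proof}

\begin{lemma}\label{alg}
Every tilting bundle $\E$ on $\wh X$ is the pullback of a vector bundle
on $X \times_Y U$, for some \'etale neighborhood $U$ of $y$.
\end{lemma}

\begin{proof}
Let $Q$ be the Koszul complex of $\wh B$ on a set of generators of $\m$.
As in \cite[IV.A.3]{S}, consider the subcomplex of
$Q \otimes \calo_{\wh X}$ with terms
$\m^{m-i}(Q_i \otimes \calo_{\wh X})$. It is the part of degree $m$ in a
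Koszul complex of the Rees algebra $\bigoplus_j \m^j\calo_{\wh X}$. The
homology of the latter complex is finitely generated and killed by all
elements of positive degree. So we can fix a large $m$ for which the
subcomplex is acyclic. The quotient by it is killed by $\m^m$. Hence for
any vector bundle $\G$, the augmentation map
\[
Q \otimes R\Gamma(\wh X,\G) \to R\Gamma(F,\G|_F)
\]
depends only on $\G/\m^m\G$.

Artin approximation gives a bundle $\E'$ on some $X \times_Y U$ which is
isomorphic to $\E$ modulo $\m^m$. On $\wh X$, compare
$\G=\E^* \otimes \E'$ with $\eend(\E)$. We find that
$Q \otimes R\Gamma(\G)$ has no cohomology in positive degrees, and that
the image of its $H^0$ contains an isomorphism $\E|_F \to \E'|_F$. By
Nakayama's lemma $H^i(\G)=0$ for $i \geq 1$, so this $H^0$ is
$\Hom(\E,\E')/\m$. Thus some map $\E \to \E'$ is invertible along $F$,
and therefore on all of $\wh X$.
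\end{proof}

\subsection{Quantization.}
In this subsection $\kappa$ is an algebraically closed field of
characteristic $p>2$, and $B$ is a finitely generated $\kappa$-algebra.
The scheme $X$ is projective over $B$ and smooth of dimension $2n$ over
$\kappa$.

\begin{prop}\label{qua}
Assume that $X$ has an exact symplectic form $d\eta$ and that
$H^i(X,\calo_X)=0$ for $i \geq 1$. Then there is a coherent sheaf of
algebras $\W$ on $X \otimes_B B[[h]]$, without $h$-torsion, such that
$\W/h \cong \Fr_*\calo_X$ as an $\calo_X$-algebra and $\W[1/h]$ is
Azumaya of degree $p^n$.
\end{prop}

\begin{proof}
Until the last paragraph we work over the subsheaf
$\calo_X^p \subset \calo_X$.

\smallskip\noindent{\em Step 1: charts.}
Let $\Spec A$ be \'etale over $X$. Call $z=(z_1,\dots,z_{2n}) \in A^{2n}$
a {\em chart} if the form $\eta-\sum_{i \leq n}z_i\,dz_{n+i}$ is exact.

Charts exist \'etale locally. At a closed point, choose parameters $z_i$
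such that $d\eta=\sum dz_i \wedge dz_{n+i}$ at that point. Since
$p \neq 2$, the form $\eta-\sum z_i\,dz_{n+i}$ is the sum of an exact
form and an error $\sum(a_i\,dz_{n+i}-a_{n+i}\,dz_i)$, where the $a_j$
vanish to order at least $2$. Replacing $z$ with $z+a$ changes the exact
part by $-d\sum z_ia_{n+i}$ and turns the error into
$-\sum a_i\,da_{n+i}$, which has higher order. Iterating, we solve
$\eta=\sum z_i\,dz_{n+i}+dg$ in the completed local ring. Now $\calo_X$
is locally free of finite rank over $\calo_X^p$, and $d$ is
$\calo_X^p$-linear. So this equation is a polynomial system over
$\calo_X^p$ for the coordinates of $z$ and $g$, and Artin approximation
applies.

A chart is a system of \'etale coordinates with constant Poisson
brackets. Put $D_i=\{z_i,-\}$. Then $D_i=\partial/\partial t_i$, where
the $t_i$ are the $z_j$ up to order and sign, and $D_i^p=0$. The
monomials in the $t_i$ with exponents less than $p$ form a basis of $A$
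over $A^p$. Hence the de Rham cohomology of $A$ is the exterior algebra
over $A^p$ on the forms $t_i^{p-1}dt_i$. In particular, for closed forms,
\begin{equation}\label{cart}
\begin{aligned}
\textstyle\sum v_i\,dt_i \ &\text{ is exact if all }
 D_i^{p-1}v_i=0,\\
\textstyle\sum_{i<j} b_{ij}\,dt_i \wedge dt_j \ &\text{ is exact if all }
 D_i^{p-1}D_j^{p-1}b_{ij}=0.
\end{aligned}
\end{equation}

Let $W_z$ be the $A^p[[h]]$-algebra with generators $\hat z_i$ and
relations
\[
[\hat z_i,\hat z_j]=h\{z_i,z_j\}, \qquad \hat z_i^{\,p}=z_i^p.
\]
It is obtained from the Weyl algebra by a base change of its center. So
it is free of rank $p^{2n}$, and it is Azumaya once $h$ is inverted
\cite{R}. We have $W_z/h=A$, and $h^{-1}[-,-]$ induces the Poisson
bracket. The algebra has a continuous $A^p$-linear anti-involution $*$
and a continuous $A^p$-linear derivation $\theta_z$, given by
\[
\hat z_i^*=\hat z_i, \quad h^*=-h, \qquad
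\theta_z(\hat z_i)=\hat z_i, \quad \theta_z(h)=2h.
\]
Modulo $h$, they become the identity and
$\xi_z=\sum z_i\,\partial/\partial z_i$.

\smallskip\noindent{\em Step 2: change of chart.}
Let $w$ be a second chart, and put $W=W_w$. We construct an isomorphism
$W_z \to W$ of $A^p[[h]]$-algebras which commutes with $*$ and is the
identity modulo $h$. This amounts to finding self-adjoint lifts
$u_i \in W$ of the $z_i$ which satisfy the relations of $W_z$. A bar will
denote reduction modulo $h$.

We first claim that $u_i^p \equiv z_i^p \bmod h^p$ for any lift $u_i$.
The contractions of $d\eta$ with $\xi_z$ and with $\xi_w$ both equal
$2\eta$ modulo exact forms. So $\xi_z-\xi_w=\{\bar g,-\}$ for some
$g \in W$, and the derivation $\theta=\theta_w+h^{-1}\ad g$ lifts
$\xi_z$. Suppose that $u_i^p-z_i^p=h^mc$ with $0<m<p$. Since $D_i^p=0$,
the operator $\ad(u_i^p)=(\ad u_i)^p$ is divisible by $h^{p+1}$. Hence
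$\bar c$ is Poisson central, that is, $d\bar c=0$. It follows that
$\theta(u_i^p) \equiv 2mh^mc \bmod h^{m+1}$. On the other hand,
\[
\theta(u_i^p)=(\ad u_i)^{p-1}(\theta u_i)
=(\ad u_i)^{p-1}(\theta u_i-u_i) \in h^pW.
\]
So $\bar c=0$, and the claim follows.

Start with any self-adjoint lifts. By the claim, for $m=1$ we can write
\begin{equation}\label{err}
[u_i,u_j]=h\{z_i,z_j\}+h^{m+1}b_{ij}, \qquad u_i^p=z_i^p+h^{m+p-1}c_i.
\end{equation}
We pass from $m$ to $m+1$. If $m$ is odd, applying $*$ gives
$\bar b_{ij}=\bar c_i=0$, and there is nothing to do. If $m \geq 2$,
replacing $u_i$ with $u_i+h^mv_i$ has the effect
\begin{equation}\label{var}
\bar b_{ij} \mapsto \bar b_{ij}+D_i\bar v_j-D_j\bar v_i, \qquad
\bar c_i \mapsto \bar c_i+D_i^{p-1}\bar v_i.
\end{equation}
The second rule follows from Jacobson's formula:
$(x+x')^p-x^p-x'^p$ is a Lie polynomial of degree $p$ whose part linear
in $x'$ is $(\ad x)^{p-1}x'$. For even $m$ we take the $v_i$
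self-adjoint, which leaves the $\bar v_i$ arbitrary. The Jacobi identity
shows that $\sum_{i<j}\bar b_{ij}\,dt_i \wedge dt_j$ is closed, and the
identity $[u_i^p,u_j]=(\ad u_i)^{p-1}[u_i,u_j]$ gives
\begin{equation}\label{con}
D_i^{p-1}\bar b_{ij}=-D_j\bar c_i.
\end{equation}
Thus $D_i^{p-1}D_j^{p-1}\bar b_{ij}=0$, and by \eqref{cart} and
\eqref{var} we can arrange that all $\bar b_{ij}$ vanish. Then
\eqref{con} gives $\bar c_i \in A^p$. A second correction, with
$\bar v_i=\bar c_it_i^{p-1}$, kills the $\bar c_i$ and does not change
the $\bar b_{ij}$. So \eqref{err} holds for $m+1$, and in the limit we
obtain the required lifts.

\smallskip\noindent{\em Step 3: gluing.}
An $A^p[[h]]$-automorphism of $W_z$ which is the identity modulo $h^m$,
$m \geq 1$, has a leading term, which is a derivation of $A$. If $m=1$
and the automorphism commutes with $*$, this term is zero. If $m \geq 2$,
it is Hamiltonian by \eqref{var} and \eqref{cart}. Conversely, for
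$m \geq 2$ conjugation by $1+h^{m-1}g$ has leading term $\{\bar g,-\}$.
The Hamiltonian derivations form the coherent $\calo_X^p$-module
$\calo_X/\calo_X^p$, whose $H^2$ vanishes by assumption.

Take an affine \'etale cover $U=\Spec A \to X$ with a chart $z$. On the
affine scheme $U \times_X U$, Step 2 gives an isomorphism between the two
pullbacks of $W_z$. It commutes with $*$, so it satisfies the cocycle
condition modulo $h^2$. If an isomorphism satisfies this condition modulo
$h^m$, $m \geq 2$, then the leading term of its failure is a \v Cech
$2$-cocycle with values in $\calo_X/\calo_X^p$. This is a coboundary, so
composing with conjugation by some $1+h^{m-1}g$ gives the condition
modulo $h^{m+1}$. In the limit, all the algebras $W_z/h^m$ descend
compatibly to $X$.

Now identify $\calo_X$ with $\calo_X^p$ by the $p$-th power map. The
existence theorem gives an algebra $\W$ on $X \otimes_B B[[h]]$ with
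$\W/h=\Fr_*\calo_X$. Its pullback to $\Spec A[[h]]$ is $W_z$. The map
$\Spec A[[h]] \to X \otimes_B B[[h]]$ is flat, and its image contains all
closed points. It is therefore faithfully flat, and $\W$ inherits the
remaining properties from $W_z$.
\end{proof}

\section{Invariants.}\label{inv}

In this section $B$ is any Noetherian ring, $X$ is a projective
$B$-scheme, and $Z=X \times_B X$.

\subsection{Defect sheaves.}
Let $\A$ be a coherent sheaf of $\calo_X$-algebras. An {\em $\A$-bundle}
is a locally free left $\A$-module $\E$ of finite positive rank. It is
{\em tilting} if $\eend_\A(\E)$ has no higher cohomology. Let $R$ be the
finite $B$-algebra of endomorphisms of $\E$, acting on the right. It acts
on the left on the $\A$-dual $\E^*$.

Let $U,V \subset X$ be affine open subsets. Since
$\calo(U) \otimes \calo(V)$ maps onto $\calo(U \cap V)$, the pairing
$\E(U) \otimes_R \E^*(V) \to \A(U \cap V)$ is surjective. Choose a free
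resolution $\Pi$ of the $R$-module $\E(U)$, and put
\[
\Phi(U,V)=\Ker\bigl(\Pi \otimes_R \E^*(V) \to \A(U \cap V)\bigr).
\]
The homology $H_i$ of this complex is the kernel of the pairing for
$i=0$, and $\Tor_i^R(\E(U),\E^*(V))$ for $i \geq 1$. It is a module over
$\A(U) \otimes_B \A(V)^{op}$, compatible with localization in $U$ and
$V$. It is finitely generated over $\calo(U) \otimes_B \calo(V)$. To see
this, write $\calo(U)$ as a quotient of a polynomial ring $B[x]$ in
several variables, and take for $\Pi$ a resolution by free $R[x]$-modules
of finite rank.

\begin{defn}
The {\em defect sheaf} $N_i(\E)$ is the coherent
$\A \boxtimes \A^{op}$-module on $Z$ whose sections over $U \times_B V$
are $H_i(\Phi(U,V))$.
\end{defn}

By construction, defect sheaves commute with flat base change in $B$. For
a vector bundle $\E$, the construction also gives
\begin{equation}\label{mor}
N_i(\G \otimes \E)=N_i(\E) \otimes (\G \boxtimes \G^*), \qquad
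N_i(\Fr_*\E)=\Fr_*N_i(\E).
\end{equation}
In the first formula, $\G$ is a vector bundle such that $\G \otimes \E$
is an $\eend(\G)$-bundle; for instance, $\G$ may be any line bundle. In
the second, $B$ is of finite type over a perfect field of characteristic
$p$, and $\Fr_*\E$ is a $\Fr_*\calo_X$-bundle. In both cases the ring $R$
is that of $\E$.

\begin{lemma}\label{gen}
Assume that $X$ is covered by affine open sets $V_0,\dots,V_r$. A tilting
vector bundle $\E$ with $N_i(\E)=0$ for $i<r$ is a tilting generator.
\end{lemma}

\begin{proof}
Suppose that $\RHom(\E,\F)=0$ and $\F \neq 0$. After a shift, we may
represent $\F$ by a complex of vector bundles in degrees $\leq 0$, with
$H^0(\F(U)) \neq 0$ for some affine open $U$. The pairing gives a
surjection of complexes
\[
\Pi \otimes_R \check C(\{V_j\},\E^* \otimes \F) \to
\check C(\{U \cap V_j\},\F).
\]
Its source is acyclic, and its target is quasi-isomorphic to $\F(U)$. Its
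kernel is made of the complexes $\Phi(U,V) \otimes_{\calo(V)} \F(V)$,
where $V$ runs over the intersections of the $V_j$. These have cohomology
in degrees $\leq -r$ and are placed in \v Cech degrees $\leq r$. So the
kernel has no $H^1$. Hence $H^0(\F(U))=0$, a contradiction.
\end{proof}

\begin{lemma}\label{bc}
Let $B$ be an algebra over a ring $O$, and let $\A$ be flat over $O$.
\begin{enumerate}
\item Let $\E$ be a tilting $\A$-bundle with $N_i(\E)=0$ for $i<l$, and
let $O'$ be an $O$-algebra with $B \otimes_O O'$ Noetherian. Then
$\E \otimes_O O'$ is tilting, and
$N_i(\E \otimes_O O')=N_i(\E) \otimes_O O'$ for $i \leq l$.
\item Let $O$ be a discrete valuation ring with uniformizer $\varpi$, and
let $B$ be $\varpi$-adically complete. Every tilting $\A/\varpi$-bundle
$\bar\E$ with $N_i(\bar\E)=0$ for $i<l$ lifts to a tilting $\A$-bundle
$\E$ with $N_i(\E)=0$ for $i<l$ and $N_l(\E)/\varpi=N_l(\bar\E)$.
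\end{enumerate}
\end{lemma}

\begin{proof}
(i) The \v Cech complex of $\eend_\A(\E)$ is a finite right resolution of
$R$ by flat $O$-modules. So $R$ is flat, and the resolution stays exact
after base change. Consequently $\Phi(U,V)$ is a complex of flat
$O$-modules whose formation commutes with base change. The claim follows
from the right exactness of the tensor product.

(ii) The obstructions to lifting the transition matrices of $\bar\E$
modulo successive powers of $\varpi$ lie in
$H^2(\eend_{\A/\varpi}(\bar\E))=0$. The existence theorem gives $\E$. It
is locally free along the special fiber, which contains all closed points
of $X$. For $i \geq 1$, multiplication by $\varpi$ is surjective on the
finite $B$-module $H^i(\eend_\A(\E))$, so this module vanishes. The rest
follows from (i) and Nakayama's lemma, by induction on $i$.
\end{proof}

\subsection{Hilbert polynomials.}
Fix an ample line bundle $L$ on $X$ and a sequence $f=(f_1,\dots,f_e)$ in
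$B$, with zero set $V(f)$ and Koszul complex $\Kos(f)$. For a coherent
sheaf $M$ on $Z$, put $M(u,v)=M \otimes (L^u \boxtimes L^v)$, and let
$S(M) \subset \Spec B$ be the image of $\Supp M$.

Assume that $B$ is an algebra over a field $K$. Call $M$ {\em admissible}
if $S(M) \cap V(f)$ is finite over $K$. In this case the Euler
characteristic
\[
P_M(u,v)=\chi_K\bigl(\Kos(f) \otimes_B R\Gamma(Z,M(u,v))\bigr)
\]
is defined, and it is additive in $M$. The letter $\Lambda$ will always
denote an integral closed subscheme of $Z$ with $\calo_\Lambda$
admissible. We write $P_\Lambda$ for $P_{\calo_\Lambda}$, and
$\len_\Lambda$ for the length at the generic point of $\Lambda$. The
homogeneous part of degree $c$ of a polynomial $P$ is denoted by
$P^{(c)}$, and $\deg 0=-\infty$.

\begin{lemma}\label{hilb}
The function $P_M$ is a polynomial, and the following holds.
\begin{enumerate}
\item We have $P_\Lambda \neq 0$ if and only if the image $S$ of
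$\Lambda$ in $\Spec B$ has dimension $e$ at some point of $V(f)$. In this
case $c=\deg P_\Lambda$ is the dimension of the generic fiber of
$\Lambda \to S$, and $P_\Lambda^{(c)}(1,1)>0$.
\item Let $c \geq 0$ and $\deg P_M \leq c$. Then $\deg P_\Lambda \leq c$
for all $\Lambda \subset \Supp M$. Those $\Lambda$ for which equality
holds are components of $\Supp M$, and summing over them we have
\[
P_M^{(c)}=\sum \len_\Lambda(M)\,P_\Lambda^{(c)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a theorem of Serre \cite[IV.A.3]{S}. If $f$ lies in the maximal
ideal of a Noetherian local ring and $H$ is a finite module with $H/fH$
of finite length, then $\dim H \leq e$, and $\chi(\Kos(f) \otimes H)$ is
positive if $\dim H=e$ and zero otherwise. In particular,
$\chi_K(\Kos(f) \otimes -)$ vanishes on finite torsion
$\calo(S)$-modules. So if $M$ is a sheaf on $\Lambda$, and
$\Lambda_\sigma$ is the generic fiber of $\Lambda \to S$, then
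\[
P_M(u,v)=\chi_K(\Kos(f) \otimes \calo(S)) \cdot
\chi(\Lambda_\sigma,M(u,v)).
\]
The second factor is a polynomial of degree at most
$\dim\Lambda_\sigma$, and its part of that degree is $\rk M$ times the
one for $\calo_\Lambda$ \cite[Chapter I]{Kl}. The latter is positive at
$(1,1)$ because $L \boxtimes L$ is ample. This proves (i).

If $\Lambda' \subsetneq \Lambda$ and $P_{\Lambda'} \neq 0$, then
$\Lambda'$ also has image $S$, and so
$\deg P_{\Lambda'}<\deg P_\Lambda$. Now filter a general $M$ so that each
quotient is a sheaf on some $\Lambda$, and add up. By positivity the
terms of top degree cannot cancel, and we get (ii).
\end{proof}

\begin{defn}
The {\em size} $|M|$ of an admissible sheaf $M$ is the leading term of
the polynomial $P_M(m,m)$.
\end{defn}

Thus $|M|$ is either $0$ or $\mu m^c/c!$, where $c=\deg P_M$ and $\mu$ is
a positive integer. We compare sizes by their values for $m \gg 0$; they
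form a well-ordered set. By Lemma~\ref{hilb}, tensoring with a vector
bundle of rank $q$ multiplies the size by $q$. The polynomial $P_M$ is
the sum of the polynomials of the localizations of $M$ at the points of
$S(M) \cap V(f)$. Hence the size does not grow when we complete $B$ at a
$K$-point. It does not change under a subsequent completed extension of
the field $K$.

If $B$ is of finite type over a perfect field $K$ of characteristic $p$,
then
\begin{equation}\label{frob}
P_{\Fr_*M}(u,v)=p^eP_M(pu,pv).
\end{equation}
Indeed, the projection formula replaces $L$ with $L^p$ and each $f_i$
with $f_i^p$, and $\Kos(f_i^p)$ is an iterated extension of $p$ copies of
$\Kos(f_i)$ in the derived category.

\begin{lemma}\label{spec}
Let $B$ be a $\varpi$-adically complete algebra over a complete discrete
valuation ring $O$ with uniformizer $\varpi$. Let $M$ be a coherent sheaf
on $Z$ with $M/\varpi$ admissible, and let $T \subset M$ be its
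$\varpi$-power torsion. Then $M[1/\varpi]$ is admissible over
$O[1/\varpi]$, the sheaf $T/\varpi$ embeds into $M/\varpi$, and
\[
P_{M[1/\varpi]}=P_{M/\varpi}-P_{T/\varpi}.
\]
In particular, $|M[1/\varpi]| \leq |M/\varpi|$.
\end{lemma}

\begin{proof}
The coordinate ring of $S(M) \cap V(f)$ is $\varpi$-adically complete and
finite modulo $\varpi$, so it is finite over $O$. Hence
$\Kos(f) \otimes R\Gamma(Z,(M/T)(u,v))$ is a perfect complex of
$O$-modules. Its generic fiber and its derived special fiber have the
same Euler characteristic. Since $M/T$ is flat over $O$, this says that
$P_{M[1/\varpi]}=P_{(M/T)/\varpi}$. Flatness also gives the exact
sequence $0 \to T/\varpi \to M/\varpi \to (M/T)/\varpi \to 0$.
\end{proof}

We return to a ground field and look at the next coefficient. Fix
$c \geq 1$ and $i,j \geq 0$ with $i+j=c-1$, and put
\[
\nu(M)=(\partial_u^i\partial_v^jP_M)(0,0).
\]
If $\deg P_M<c$, this is an integer, because $P_M$ takes integer values.
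If $M$ is a sheaf on some $\Lambda$ with $\deg P_\Lambda<c$, then
Lemma~\ref{hilb} gives
\begin{equation}\label{rank}
\nu(M)=\rk(M)\,\nu(\calo_\Lambda).
\end{equation}

\begin{lemma}\label{div}
Let $\B$ be an Azumaya algebra of degree $q$ on $Z$. Let $M$, $M'$ be
admissible $\B$-modules whose polynomials have degree at most $c$. Assume
that $\len_\Lambda M=\len_\Lambda M'$ for every
$\Lambda \subset \Supp(M \oplus M')$ with $\deg P_\Lambda=c$. Then
$\nu(M)-\nu(M') \in q\Z$.
\end{lemma}

\begin{proof}
The generic stalk of $\B|_\Lambda$ is a central simple algebra of degree
$q$. It has a unique simple module, whose dimension is divisible by $q$.
Extend this module to a coherent $\B|_\Lambda$-module $M_\Lambda$. By
Noetherian induction, the classes $[M_\Lambda]$ with
$\Lambda \subset \Supp(M \oplus M')$ generate the Grothendieck group of
coherent $\B$-modules supported on this set. Write
$[M]-[M']=\sum n_\Lambda[M_\Lambda]$. If $\deg P_\Lambda=c$, then
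$\Lambda$ is a component of the support, and comparing lengths gives
$n_\Lambda=0$. For all other $\Lambda$ we have $\nu(M_\Lambda) \in q\Z$
by \eqref{rank}.
\end{proof}

\section{Proofs.}\label{pf}

We return to the symplectic resolution $\pi:X \to Y$. The theorem will
follow from the next statement.

\begin{prop}\label{key}
Let $k=\C$, and let $y \in Y$ be a closed point. For every $l \geq 0$
there is a tilting bundle $\E$ on $\wh X$ with $N_i(\E)=0$ for all $i<l$.
\end{prop}

For $l=0$ we may take the structure sheaf, by (A). We assume that the
proposition holds for $l$ and fails for $l+1$. The next three subsections
derive a contradiction.

\subsection{Reduction.}
Fix a very ample line bundle $L$ on $X$. Consider all pairs $(\E,f)$ in
which $\E$ is a tilting bundle on $\wh X$ with $N_i(\E)=0$ for $i<l$, and
$f=(f_1,\dots,f_e)$ is a sequence in $\m$ for which $N=N_l(\E)$ is
admissible. {\em Choose a pair with the smallest $e$, and among those,
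one with the smallest size $|N|$.}

By assumption $N \neq 0$. A system of parameters for $S(N)$ can be found
in $\m$, so $e=\dim S(N)$. By Lemma~\ref{hilb}, $P_N \neq 0$. Put
$c=\deg P_N$.

By Lemma~\ref{alg}, we may replace $Y$ with a connected affine \'etale
neighborhood of $y$ and assume that $\E$ is defined on $X$. We keep the
notation $N$ for its defect sheaf on $Z=X \times_Y X$. After shrinking
$Y$, the bundle $\E$ is tilting, $N_i(\E)=0$ for $i<l$, and
$S(N) \cap V(f)=\{y\}$. The polynomial $P_N$ is unchanged. By
Lemma~\ref{hilb}, $\Supp N$ has a component of dimension $e+c$, so (B)
gives
\begin{equation}\label{ss}
e+c \leq 2n.
\end{equation}
By (C) and the theorem on formal functions, there is a $1$-form $\eta$ on
$X$ which agrees modulo $\m^2$ with a formal primitive of $\Omega$. Then
$d\eta$ is non-degenerate along $F$. Shrinking $Y$ again, we make it
symplectic. Finally, choose a filtration of $N$ whose quotients are line
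bundles on integral closed subschemes, and let $s$ be its length.

All these data, including $y$, $f$ and $L$, have models over a finitely
generated subring $O \subset \C$. Subscripts will denote the models and
their base changes. After localizing $O$ we may assume the following.
\begin{enumerate}
\item The ring $O$ is \'etale over a polynomial ring over $\Z$. The
scheme $X_O$ is projective over $B_O$, with $L$ ample, and smooth over
$O$, with $d\eta$ symplectic. The fibers of $Z_O$ over $O$ have dimension
at most $2n$.
\item The bundles $\calo_{X_O}$ and $\E_O$ are tilting, and
$N_i(\E_O)=0$ for $i<l$. For $N_O=N_l(\E_O)$, the set $S(N_O) \cap V(f)$
is the image of the section $y$.
\item The $s$ quotients of the filtration of $N_O$ are line bundles on
$O$-flat subschemes with geometrically integral fibers.
\end{enumerate}
Choose an odd prime $p>2^s$ for which there is a homomorphism
$O \to \kappa=\overline{\mathbb F}_p$. We take $p$ so large that it
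divides neither the order of the torsion of $H^3(F(\C),\Z)$, nor any
non-zero number among the integers
\begin{equation}\label{delta}
\delta_{ij}=\partial_u^i\partial_v^j(\partial_u-\partial_v)P_N,
\qquad i+j=c-1.
\end{equation}
By Lemma~\ref{bc}~(i), the bundle $\E_\kappa$ is tilting,
$N_i(\E_\kappa)=0$ for $i<l$, and $N_l(\E_\kappa)=N_\kappa$. Moreover
$P_{N_\kappa}=P_N$. Indeed, $\Kos(f) \otimes \check C(N_O(u,v))$ is a
bounded complex of flat $O$-modules with finitely generated cohomology,
so all its fibers have the same Euler characteristic.

Let $\W$ be the quantization of $X_\kappa$ given by
Proposition~\ref{qua}, and put
$Z_h=Z_\kappa \otimes_{B_\kappa} B_\kappa[[h]]$. For each $a \in \Z$,
Lemma~\ref{bc}~(ii) lifts $\Fr_*(\E_\kappa \otimes L^a)$ to a tilting
$\W$-bundle $\E_a$. In view of \eqref{mor}, its defect sheaves vanish for
$i<l$, and the sheaf $M_a=N_l(\E_a)$ on $Z_h$ satisfies
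\begin{equation}\label{red}
M_a/h=\Fr_*\bigl(N_\kappa(a,-a)\bigr).
\end{equation}
The $h$-power torsion of $M_a$ is a submodule over
$\W \boxtimes \W^{op}$. Its image in $M_a/h$ is therefore
$\Fr_*(T_a(a,-a))$ for some coherent subsheaf $T_a \subset N_\kappa$. By
Lemma~\ref{spec} and \eqref{frob}, $M_a[1/h]$ is admissible, and
\begin{equation}\label{poly}
P_{M_a[1/h]}(u,v)=p^e\,(P_N-P_{T_a})(pu+a,\,pv-a).
\end{equation}

\subsection{Lifting.}
The minimality of $|N|$ enters through the following inequality.

\begin{lemma}\label{lift}
For every $a$ we have $|M_a[1/h]| \geq p^{2n}|N|$.
\end{lemma}

\begin{proof}
Put $K=\kappa((h))$. Let $O'$ be a Cohen ring of $K$, that is, a complete
discrete valuation ring with uniformizer $p$ and residue field $K$. Lift
the images in $K$ of the \'etale coordinates of $O$ to algebraically
independent elements of $O'$. This is possible because residue classes in
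$O'$ are uncountable. By Hensel's lemma we get a lifting $O \to O'$ of
the map $O \to K$. It is injective, since $O$ is a domain algebraic over
the polynomial ring. As $O$ is countable and $O'$ has the cardinality of
the continuum, the inclusion $O \subset \C$ extends to an embedding
$O' \subset \C$.

Let $\wh B_K$ and $\wh B_{O'}$ be the completions of $B_K$ and $B_{O'}$
along $y$, and let $\wh X_K$ and $\wh X_{O'}$ be the corresponding base
changes of $X_O$. We will carry the pair $(\W,\E_a)$ along the diagram
\[
B_\kappa[[h]][1/h] \longrightarrow \wh B_K \longleftarrow \wh B_{O'}
\longrightarrow \wh B_{O'}[1/p] \longrightarrow \wh B.
\]
The first arrow is completion at $y$. The last is completion at $y$
followed by a completed extension of the ground field. Both are flat, and
neither increases sizes. The second arrow is reduction modulo $p$. The
ring $\wh B_{O'}$ is $p$-adically complete, and $\wh X_{O'}$ is flat over
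$O'$.

The sheaf $\W/h$ has no higher cohomology, so by Nakayama's lemma $\W$
has none. Its pullback to $\wh X_K$ is thus an Azumaya algebra $\A$ of
degree $p^n$ without higher cohomology. View it as a torsor under the
smooth group $PGL_{p^n}$. The obstructions to lifting it modulo
successive powers of $p$ lie in $H^2(\wh X_K,\A/\calo)$, and this group
vanishes because $H^2(\A)=H^3(\calo)=0$. By the existence theorem, $\A$
lifts to an Azumaya algebra on $\wh X_{O'}$. Lift the pullback of $\E_a$
to a bundle over this algebra by Lemma~\ref{bc}~(ii), and pull both back
to $\wh X$.

The result is a tilting bundle $\E'$ over an Azumaya algebra of degree
$p^n$ on $\wh X$, with $N_i(\E')=0$ for $i<l$. By Lemma~\ref{spec},
applied over $O'$, the sheaf $N_l(\E')$ is admissible and
$|N_l(\E')| \leq |M_a[1/h]|$.

By Lemma~\ref{split}, the algebra is $\eend(\G)$ for a vector bundle $\G$
of rank $p^n$. So $\E'=\G \otimes \E^+$ for a tilting vector bundle
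$\E^+$. By \eqref{mor}, $(\E^+,f)$ is one of the pairs over which we
minimized, and
\[
|N_l(\E')|=p^{2n}|N_l(\E^+)| \geq p^{2n}|N|. \qedhere
\]
\end{proof}

\subsection{The congruence.}
By \eqref{poly} we have $|M_a[1/h]| \leq p^{e+c}|N|$, and the inequality
is strict if $\deg P_{T_a}=c$. Together with Lemma~\ref{lift} and
\eqref{ss}, this forces
\begin{equation}\label{eq}
e+c=2n, \qquad \deg P_{T_a}<c \quad\text{for all } a.
\end{equation}

\begin{lemma}\label{nonzero}
We have $c \geq 1$, and one of the numbers \eqref{delta} is non-zero.
\end{lemma}

\begin{proof}
Over an affine open subset of $Y$ where $\pi$ is an isomorphism, $\E$ is
a projective generator, and its defect sheaves vanish by Morita theory.
So $S(N) \neq Y$. Hence $e<2n$ and $c \geq 1$.

The higher direct images of $N$ under the first projection $Z \to X$
(including the zeroth) are supported on $\pi^{-1}(S(N))$, which has
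dimension less than $2n=e+c$. Regard them as sheaves on the diagonal of
$Z$. By Lemma~\ref{hilb} their polynomials have degree less than $c$, and
by the Leray spectral sequence so does $P_N(u,0)$. Thus the non-zero form
$P_N^{(c)}$ has no term $u^c$, and it is not a multiple of $(u+v)^c$.
Therefore $(\partial_u-\partial_v)P_N^{(c)} \neq 0$.
\end{proof}

\begin{lemma}\label{cycle}
Let $\Lambda \subset \Supp M_a[1/h]$ satisfy $\deg P_\Lambda=c$. Then
$\len_\Lambda M_b[1/h]$ is the same for all $b \in \Z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{spec} to the structure sheaf of the closure of $\Lambda$
in $Z_h$. It shows that the special fiber of this closure contains some
$\Lambda_0$ with $\deg P_{\Lambda_0}=c$. Then $\dim\Lambda_0=e+c=2n$, so
$\Lambda_0$ is a component of $Z_\kappa$. Let $\lambda$ be its generic
point. The maximal ideal of $\calo_{Z_\kappa,\lambda}$ is nilpotent, and
together with $h$ it generates the maximal ideal of
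$\calo_{Z_h,\lambda}$. So modulo nilpotents, $\calo_{Z_h,\lambda}$ is a
discrete valuation ring with uniformizer $h$, and its generic point is
that of $\Lambda$.

By \eqref{eq} and Lemma~\ref{hilb}, $T_b$ vanishes at $\lambda$, so $M_b$
has no $h$-torsion there. Hence
$\len_\Lambda M_b[1/h]=\len_{\Lambda_0}(M_b/h)$. By \eqref{red} this
equals $\len_{\Lambda_0}\Fr_*N_\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $i,j$ with $\delta=\delta_{ij} \neq 0$, and use them to define
$\nu$. The polynomial $\partial_u^i\partial_v^jP_N$ has degree at most
$1$, and $\partial_u^i\partial_v^jP_{T_a}$ is constant. So
differentiating \eqref{poly} gives
\[
\nu(M_a[1/h])=p^{2n-1}\bigl(\nu(N)+a\delta-\nu(T_a)\bigr).
\]
All the sheaves $M_a[1/h]$ are modules over one Azumaya algebra
$(\W \boxtimes \W^{op})[1/h]$, of degree $p^{2n}$. By Lemmas~\ref{cycle}
and~\ref{div}, the numbers $\nu(M_a[1/h])$ differ by multiples of
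$p^{2n}$. Therefore
\[
\nu(T_a) \equiv \nu(T_0)+a\delta \pmod p \qquad\text{for all } a \in \Z.
\]
Since $p$ does not divide $\delta$, the integer $\nu(T_a)$ takes at least
$p$ values.

On the other hand, intersect $T_a$ with our filtration of $N_\kappa$.
Each of the $s$ quotients is either zero, or a sheaf of rank one on an
integral subscheme $\Lambda$ which does not depend on $a$. In the second
case $\deg P_\Lambda<c$ by \eqref{eq}, and the quotient contributes
$\nu(\calo_\Lambda)$ by \eqref{rank}. So $\nu(T_a)$ takes at most $2^s<p$
values. This contradiction completes the induction on $l$.
\end{proof}

\begin{remark}
The mechanism can be seen for $X=T^*\mathbb P^1$, $\E=\calo_X$ and
$L=\calo(1)$. Here $N=N_0(\E)$ is the sheaf $\calo(-1,-1)$ on
$\mathbb P^1 \times \mathbb P^1$, so $e=0$ and $P_N=uv$. The polynomial
of $M_a/h$ is $(pu+a)(pv-a)$, with linear part $pa(v-u)$. By
Lemma~\ref{div}, the sheaf $M_a$ can be flat over $\kappa[[h]]$ for at
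most one residue class of $a$ modulo $p$. Every other class gives a
better bundle.
\end{remark}

\subsection{The ground field.}
It remains to pass from $\C$ to an arbitrary field $k$ of characteristic
$0$.

\begin{proof}[Proof of Theorem~\ref{main}]
\'Etale maps are open, so we may assume that $y$ is closed. Finite
extensions of $k$ are \'etale, so we may assume that $y$ is $k$-rational,
replacing $Y$ with the component which contains it. Then $Y$ is
geometrically irreducible. The data $(X,Y,\pi,\Omega,y)$ are defined over
a finitely generated subfield $k_0 \subset k$, which we embed into $\C$.
Cover $X_{k_0}$ by $r+1$ affine open sets.

By Proposition~\ref{key}, Lemma~\ref{alg} and flat base change, there is
an affine \'etale neighborhood $(U,y')$ of $y$ in $Y_\C$ and a tilting
bundle $\E$ on $X_\C \times_{Y_\C} U$ with $N_i(\E)=0$ for $i<r$. These
conditions on $\E$ say that finitely many coherent sheaves vanish. So
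they hold for a model of $(U,y',\E)$ over some finitely generated
$k_0$-subalgebra $O \subset \C$, with $U_O$ \'etale over $Y_O$.

Choose a $k_0$-homomorphism from $O$ to a finite extension $k'$ of $k$.
Then $U_{k'} \to Y_{k'} \to Y$ is an affine \'etale neighborhood of $y$.
By Lemma~\ref{bc}~(i), the vector bundle $\E_{k'}$ on $X \times_Y U_{k'}$
is tilting, and $N_i(\E_{k'})=0$ for $i<r$. By Lemma~\ref{gen}, it is a
tilting generator.
\end{proof}

\end{document}
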